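\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{main}{Theorem}
\newtheorem*{thecor}{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\gas}{\mathbb{G}_{a(s)}}
\newcommand{\gao}{\mathbb{G}_{a(1)}}

\begin{document}

\title[Detecting projectivity for unipotent group schemes]{A short proof of the
detection of projectivity for infinitesimal unipotent group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bendel's theorem that Frobenius kernels of the additive
group detect, after field extension, the projectivity of arbitrary modules for an
infinitesimal unipotent group scheme. The analogue of Serre's nilpotence theorem
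used in earlier proofs is replaced by one relation in degree three and the
binomial theorem.
\end{abstract}
\maketitle

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. An affine
group scheme $G$ over $k$ is \emph{infinitesimal} when $k[G]$ is finite-dimensional
and local, and \emph{unipotent} when it is a closed subgroup of a group $U_n$ of
upper unitriangular matrices. For infinitesimal $G$, rational $G$-modules are the
modules over the Frobenius algebra $k[G]^*$. Thus projective and injective modules
coincide, in any dimension \cite{FW}, and they remain projective over closed
subgroups \cite{Jan}. One would like a converse involving only a small family of
subgroups.

The model is the theorem of L.~Chouinard \cite{Ch}, by which elementary abelian
subgroups suffice for a finite group. For infinitesimal group schemes, A.~Suslin,
E.~Friedlander, and C.~Bendel \cite[Proposition 7.6]{SFB} showed that the Frobenius
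kernels $\gas$ of the additive group suffice for finite-dimensional modules. Bendel
\cite{Be1} then treated all modules in the unipotent case, and our purpose is to
give a simpler proof of his result. A subscript $K$ denotes extension of scalars
to $K$.

\begin{main}
Let $G$ be an infinitesimal unipotent group scheme over $k$ of height at most $r$,
and let $M$ be a rational $G$-module of any dimension. Then $M$ is projective if
and only if
\begin{itemize}
\item[$(*)$] for each field extension $K/k$, the module $M_K$ is projective over
each closed subgroup scheme of $G_K$ isomorphic to $(\gas)_K$ with $s\le r$.
\end{itemize}
\end{main}

As noted in \cite{Be1}, the case $r=1$ is a statement about restricted Lie algebras.

\begin{thecor}
Let $\mathfrak g$ be a finite-dimensional $p$-nilpotent restricted Lie algebra over
$k$. A restricted $\mathfrak g$-module $M$ is projective if and only if $M_K$ is
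free over $K[x]/(x^p)$ for all $K/k$ and all non-zero $x\in\mathfrak g_K$ with
$x^{[p]}=0$.
\end{thecor}

The deepest input to \cite{Be1} is \cite[Theorem 1.6]{SFB}, an analogue of a theorem
of J.-P.~Serre \cite{Se2}. It says that if $\Hom(G,\gao)$ is spanned by one non-zero
element $h$ and $G$ is not a $\gas$, then the Bockstein $\beta h\in H^2(G,k)$ is
nilpotent. Its proof requires Steenrod operations on the cohomology of Hopf
algebras, and pushes a relation of degree two through a chain of operations of
growing degree. The later treatments and extensions in \cite{Be2},
\cite[\S4]{BIKP1}, and \cite{BIKP2} also rest on this theorem or on generalizations
of it.

We show that nilpotence is not needed. If $M$ is projective over all proper
subgroups, a single relation $\beta h\cdot\ell=0$ with $0\ne\ell\in H^1(G,k)$
already makes $M$ projective (Proposition \ref{key}). Such a relation yields a
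linear operator $D$ on $M$ with $gDg^{-1}=D+\ell(g)$, and the powers of $D$ exhibit
$M$ as a summand of an induced module. The relation itself comes from one
application of the Bockstein, which we construct in a few lines. No higher Steenrod
operations or spectral sequences occur. The one cohomology computation we quote is
the classical basis of $H^2(\gas,k)$.

Proposition \ref{key} is the new step. We know of no earlier occurrence of it,
although its last lines are in the spirit of Higman's criterion \cite{Hi}. The other
ingredients are adapted from earlier work. The induction and its two cases follow
\cite{SFB} and \cite{Be1}, and Lemma \ref{period} is Chouinard's periodicity
\cite{Ch}. The Bockstein defined by Witt vectors is Serre's \cite{Se1}. Proposition
\ref{relation} is the opening move of the Steenrod operation argument (see
\cite[Lemma 1.2 and Proposition 1.7]{SFB} and \cite[\S3]{Be2}), with our $F$ and
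$\beta$ in the roles of $\mathcal P^0$ and $\beta\mathcal P^0$. The linear algebra
in Case II is a short form of a lemma of D.~Benson, J.~Carlson, and J.~Rickard
\cite[Lemma 4.1]{BCR}.

\section{Cohomological Facts}

In this section $G$ is infinitesimal and unipotent. We compute cohomology with the
Hochschild complex $(Q\otimes k[G]^{\otimes\bullet},\partial)$ of a $G$-module $Q$
\cite[I.4]{Jan}. If $\rho\colon Q\to Q\otimes k[G]$ is the coaction, then
$\partial q=\rho(q)-q\otimes1$ for $q\in Q$. For trivial coefficients,
$\partial f=1\otimes f-\Delta f+f\otimes1$ for $f\in k[G]$. Hence
$H^1(G,k)=\Hom(G,\ga)$ is the space of primitive elements of $k[G]$. Powers of these
elements are always taken in $k[G]$, and cup products are written with a dot. The
ring $H^*(G,k)$ is graded commutative.

Raising cochains to the $p$th power in the rings $k[G]^{\otimes n}$ induces a ring
endomorphism $F$ of $H^*(G,k)$. It is nilpotent on $H^1(G,k)$, since primitive
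elements lie in the augmentation ideal. Put
\[
X(G)=\{h\in H^1(G,k): Fh=0\}=\Hom(G,\gao).
\]
The closed subgroups of $\gas$ are the $\mathbb G_{a(j)}$ with $j\le s$. So if
$x\in H^1(G,k)$ and $F^sx=0\ne F^{s-1}x$, then $x\colon G\to\gas$ is a quotient map,
and it identifies $k[\gas]=k[T]/(T^{p^s})$ with the subalgebra $k[x]\subset k[G]$.

\begin{lem}\label{bock}
There are additive maps $\beta\colon H^n(G,k)\to H^{n+1}(G,k)$, natural in $G$ and
in $k$, such that $\beta\beta=0$, $F\beta=\beta F$, and
\[
\beta(a\cdot b)=\beta a\cdot Fb+(-1)^{\deg a}Fa\cdot\beta b .
\]
Moreover $\beta(ca)=c^p\beta a$ for $c\in k$, and for $f\in H^1(G,k)$ the class
$\beta f$ is represented by
$-\sum_{0<i<p}\frac1p\binom pi f^i\otimes f^{p-i}$.
\end{lem}

\begin{proof}
For a commutative $k$-algebra $R$, the ring of Witt vectors $W(R)$ has natural
operators $F$ and $V$, with $F$ a ring map lifting the $p$th power map of $R$. They
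satisfy $FV=VF$ and $(Vw)y=V(w\,Fy)$, and
$0\to W(R)\xrightarrow{V}W(R)\to R\to0$ is exact \cite[V, \S1]{DG}. Apply this to
the cosimplicial ring $R=k[G]^{\otimes\bullet}$. We get a short exact sequence of
cochain complexes, and $W(R)$ has the usual cup product. Let $\beta$ be the
connecting map followed by reduction to $R$. Explicitly, lift a cocycle $a$ to
$\tilde a$, write $\partial\tilde a=Vw$, and let $\beta a$ be the class of the
reduction of $w$.

Since $V$ is injective, $w$ is a cocycle, so $\beta\beta=0$. Also $FV=VF$ gives
$F\beta=\beta F$. If $\partial\tilde b=Vw'$, then
\[
\partial(\tilde a\cdot\tilde b)
=Vw\cdot\tilde b+(-1)^{\deg a}\tilde a\cdot Vw'
=V\bigl(w\cdot F\tilde b+(-1)^{\deg a}F\tilde a\cdot w'\bigr).
\]
This is the product rule. Constants lift to cocycles, so it includes
$\beta(ca)=c^p\beta a$. The last formula follows by lifting $f$ to $(f,0,0,\dots)$,
because $(u,0,\dots)+(v,0,\dots)=(u+v,(u^p+v^p-(u+v)^p)/p,\dots)$.
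\end{proof}

The next fact is the K\"unneth formula for the algebra
$k[\gas]^*\simeq(k[u]/(u^p))^{\otimes s}$. It holds for $p=2$ as well.

\begin{prop}[{\cite{CPSvdK}, \cite[I.4.20--4.27]{Jan}}]\label{htwo}
Let $\lambda_j=T^{p^{j-1}}\in H^1(\gas,k)$. The classes $\lambda_i\cdot\lambda_j$
$(1\le i<j\le s)$ and $\beta\lambda_j$ $(1\le j\le s)$ form a basis of
$H^2(\gas,k)$.
\end{prop}

Let $0\ne h\in X(G)$. Its kernel $N$ is a proper subgroup of $G$. The $G$-module
$P_h=k[h]$, with basis $1,h,\dots,h^{p-1}$ and coaction $\Delta$, is
$k[G/N]\simeq\ind_N^Gk$. By the tensor identity, $P_h\otimes Q\simeq\ind_N^GQ$ for
any $G$-module $Q$, and induction preserves injectives \cite[I.3]{Jan}. Thus
\begin{equation}\label{ind}
Q\text{ injective over }\ker h\quad\Longrightarrow\quad
P_h\otimes Q\text{ injective over }G.
\end{equation}

\begin{lem}\label{period}
If $0\ne h\in X(G)$ and the $G$-module $Q$ is injective over $\ker h$, then
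multiplication by $\beta h$ is a bijection $H^1(G,Q)\to H^3(G,Q)$.
\end{lem}

\begin{proof}
Consider the exact sequence of modules for $G/\ker h=\gao$
\[
0\to k\to P_h\xrightarrow{d/dh}P_h\to k\to0 .
\]
Its middle terms are injective over $\gao$, so its double connecting map
$H^0(\gao,k)\to H^2(\gao,k)$ is onto. By Proposition \ref{htwo}, the class of the
sequence is therefore a non-zero multiple of $\beta\lambda_1$. Inflate to $G$ and
tensor with $Q$. The double connecting map $H^1(G,Q)\to H^3(G,Q)$ is multiplication
by a non-zero multiple of $\beta h$, and it is bijective by \eqref{ind}.
\end{proof}

We can now prove the criterion which replaces nilpotence.

\begin{prop}\label{key}
Let $M$ be a $G$-module which is injective over every proper closed subgroup of
$G$. If $\beta h\cdot\ell=0$ for some non-zero $h\in X(G)$ and some non-zero
$\ell\in H^1(G,k)$, then $M$ is injective.
\end{prop}

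\begin{proof}
Let $E=\End_k(M)$. As $k[G]$ is finite-dimensional, $E$ is a rational $G$-module
under conjugation whatever the dimension of $M$, and its coaction
$\rho\colon E\to E\otimes k[G]$ is a ring homomorphism. It is injective over
$N=\ker h$, because $\Hom_N(-,E)=\Hom_N(-\otimes M,M)$ is exact.

The image of $\ell$ under the unit map $H^1(G,k)\to H^1(G,E)$ is killed by
$\beta h$, so it is zero by Lemma \ref{period}. This means that some $D\in E$
satisfies
\begin{equation}\label{D}
\rho(D)=D\otimes1+1\otimes\ell .
\end{equation}
The two summands commute, so \eqref{D} also holds for the pair $(D^p,\ell^p)$.
Passing to the last non-zero term of $\ell,F\ell,F^2\ell,\dots$, we may assume that
\eqref{D} holds with $0\ne\ell\in X(G)$.

For $0\le i<p$ the binomial theorem gives
\[
\rho(D^i)=\sum_j\binom ijD^j\otimes\ell^{i-j},\qquad
\Delta(\ell^i)=\sum_j\binom ij\ell^j\otimes\ell^{i-j}.
\]
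Hence $\ell^i\mapsto D^i$ defines a map of $G$-modules $P_\ell\to E$ sending $1$ to
the identity. Composing with evaluation, we obtain $G$-maps
\[
M\xrightarrow{\ m\mapsto1\otimes m\ }P_\ell\otimes M
\xrightarrow{\ \ell^i\otimes m\mapsto D^im\ }M
\]
whose composite is the identity. The middle term is injective by \eqref{ind}, and
therefore so is $M$.
\end{proof}

It remains to supply the relation.

\begin{prop}\label{relation}
Suppose that $\dim X(G)\le1$ and that $G$ is neither trivial nor isomorphic to any
$\gas$. Then $\beta h\cdot\ell=0$ for some non-zero $h\in X(G)$ and some non-zero
$\ell\in H^1(G,k)$.
\end{prop}

\begin{proof}
Embed $G$ in $U_n$. The matrix entries $x_{ij}$ $(i<j)$ generate $k[G]$ and satisfy
\[
\partial x_{ij}=-\sum_{i<m<j}x_{im}\otimes x_{mj}.
\]
A non-zero entry with $j-i$ minimal is primitive, so $H^1(G,k)\ne0$. Let $s$ be
least such that $F^s$ kills $H^1(G,k)$, and choose $x\in H^1(G,k)$ with
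$F^{s-1}x\ne0$. Since $\dim\ker F\le1$ on this space, its dimension is at most $s$.
It thus has the basis $\lambda_j=F^{j-1}x$ $(1\le j\le s)$, and lies in
$B=k[x]\simeq k[\gas]$.

By hypothesis $B\ne k[G]$. Take $z=x_{ij}\notin B$ with $j-i$ minimal. Then
$\partial z\in B\otimes B$ is a $2$-cocycle of $\gas$ which is a coboundary on $G$.
It is not a coboundary on $\gas$: if $\partial z=\partial f$ with $f\in B$, then
$z-f\in H^1(G,k)\subset B$, which is absurd. So Proposition \ref{htwo} gives a
relation
\[
\sum_{j=1}^s(\mu_j\cdot\lambda_j+c_j\,\beta\lambda_j)=0\quad\text{in }H^2(G,k),
\]
where $c_j\in k$, $\mu_j$ is in the span of $\lambda_1,\dots,\lambda_{j-1}$, and not
all pairs $(\mu_j,c_j)$ are zero. Take the least $j$ with $(\mu_j,c_j)\ne(0,0)$ and
apply $F^{s-j}$, which kills all later terms. With $h=\lambda_s\in X(G)$, we get
\[
\mu\cdot h+c\,\beta h=0,
\]
where $\mu$ is in the span of $\lambda_1,\dots,\lambda_{s-1}$ and
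$(\mu,c)\ne(0,0)$.

If $\mu=0$, then $\beta h=0$ and we take $\ell=h$. Otherwise $\ell=F\mu$ is
non-zero. Applying $\beta$ and using $Fh=0$ and $\beta\beta=0$, we find
$\ell\cdot\beta h=0$.
\end{proof}

\section{Proof of the Theorem}

Extension of scalars and restriction to closed subgroups preserve projectivity, so
$(*)$ is necessary. For sufficiency we use induction on $\dim k[G]$, over all
algebraically closed fields at once. There is nothing to prove if $G$ is trivial.
If $G\simeq\gas$, then $s\le r$ and $(*)$ applies to $G$ itself. Assume that neither
holds.

Let $K$ be any algebraically closed extension of $k$, possibly $k$ itself. Condition
$(*)$ passes to the restriction of $M_K$ to any closed subgroup of $G_K$. By
induction, $M_K$ is therefore injective over every proper closed subgroup of $G_K$.

\medskip
\noindent
{\bf CASE I:} $\dim X(G)\le1$.

Propositions \ref{relation} and \ref{key} show that $M$ is injective.

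\medskip
\noindent
{\bf CASE II:} $\dim X(G)>1$.

Choose linearly independent $\phi,\psi\in X(G)$ and put $U=H^1(G,M)$. By Lemma
\ref{period}, $\beta\psi\colon U\to H^3(G,M)$ is bijective, so we may define
$\theta=(\beta\psi)^{-1}\circ\beta\phi\in\End_k(U)$. For $K$ as above and $c\in K$,
the element $h=\phi-c^{1/p}\psi$ of $X(G_K)$ is non-zero, and
$\beta h=\beta\phi-c\,\beta\psi$ by Lemma \ref{bock}. Cohomology commutes with field
extension, so Lemma \ref{period} for $G_K$ shows that
\begin{equation}\label{pencil}
\theta\otimes1-1\otimes c\ \text{ is bijective on }U\otimes_kK.
\end{equation}

First take $K=k$. By \eqref{pencil}, every non-zero polynomial in $\theta$ is
invertible. So $U$ is a vector space over the rational function field $k(t)$, with
$t$ acting as $\theta$. Next take $K=\overline{k(t)}$ and $c=t$. The natural
surjection $U\otimes_kK\to U\otimes_{k(t)}K$ kills the image of
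$\theta\otimes1-1\otimes t$, which by \eqref{pencil} is everything. Hence
$U\otimes_{k(t)}K=0$, and so $H^1(G,M)=U=0$.

Finally, since $G$ is unipotent, $k$ is the only simple module over $A=k[G]^*$.
From $\Ext_A^1(k,M)=0$, induction on length gives $\Ext_A^1(A/I,M)=0$ for every left
ideal $I$. By Baer's criterion $M$ is injective, that is, projective. \qed

\end{document}
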